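\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\title[All non-zero vectors $\varepsilon$-hypercyclic, no dense orbit]{Hilbert space operators with all non-zero vectors $\varepsilon$-hypercyclic and no dense orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\veps}{\varepsilon}
\newcommand{\KK}{\mathbb K}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{abstract}
Given $\veps\in(0,1)$, we exhibit an operator $T$ on the separable Hilbert space such that $\liminf_n\|T^nx-y\|=\veps\|y\|$ for every $x\neq0$ and every $y$. All non-zero vectors are $\delta$-hypercyclic for $\delta>\veps$, and none is for $\delta<\veps$. This operator has no non-trivial weakly closed invariant set, although each of its orbits, with the origin added, is closed in norm.
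\end{abstract}

\maketitle

\section{Introduction}

Throughout, $H$ is a separable infinite dimensional Hilbert space over $\KK=\mathbb R$ or $\mathbb C$. An operator $T$ is hypercyclic if some orbit $\Orb(x)=\{T^nx:\ n\geq0\}$ is dense, and supercyclic if some set $\KK\cdot\Orb(x)$ is dense; we refer to \cite{BM}. How well must orbits approximate the vectors of the space before a dense orbit is forced to exist? Feldman \cite{Fel} proved that a uniformly bounded error is enough. Badea, Grivaux and M\"uller \cite{BGM} considered a relative error instead.

\begin{definition}
For $\veps\in(0,1)$, a vector $x$ is \emph{$\veps$-hypercyclic} for $T$ if each $y\neq0$ satisfies $\|T^nx-y\|\leq\veps\|y\|$ for at least one $n$.
\end{definition}

One such vector does not force hypercyclicity. This was shown in \cite{BGM} on $\ell^1$, in \cite{Bay10} on $H$, and in \cite{Tap} on further spaces. Bayart \cite{Bay24} then obtained operators which have $\delta$-hypercyclic vectors for $\delta>\veps$ and none for $\delta<\veps$. He asked whether the set of admissible $\delta$ can be $[\veps,1)$, a question taken up in \cite{FPPR}.

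The examples of \cite{BGM,Bay10,Tap,Bay24} rest on backward shifts with operator weights, and many of their orbits are eventually zero. The situation looks quite different if \emph{every} non-zero vector is $\veps$-hypercyclic. The approximation can then be restarted from any point, and one may hope to improve it until a dense orbit appears. Is this so?

No non-zero vector is orthogonal to the orbit of an $\veps$-hypercyclic vector. Hence a counterexample has no non-trivial closed invariant subspace, and on $H$ the question was out of reach until the recent negative solution of the invariant subspace problem by Claude (Anthropic); see Tao's account \cite{Tao}. Since then, Hilbert space operators for which every non-zero vector is hypercyclic have been found \cite{BCNR,Wal}, as Read \cite{Read} had done on $\ell^1$. We show that the answer to the question is negative, and that the asymptotic distance from every non-zero orbit to every vector can be prescribed exactly.

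\begin{theorem}\label{thm:main}
Let $\veps\in(0,1)$ and $\kappa>0$. There is an operator $T$ on $H$, with $\|T\|\leq1+\kappa$, such that for all $x\neq0$ and all $y\in H$,
\begin{equation}\label{eq:main}
\liminf_{n\to\infty}\|T^nx-y\|=\liminf_{n\to\infty}\dist(y,\KK T^nx)=\veps\|y\|.
\end{equation}
Moreover, there is a dense subspace $H_0$ such that, whenever $x\neq0$ and $y\in H_0\setminus\{0\}$, we have $\dist(y,\KK T^nx)>\veps\|y\|$ for all large $n$.
\end{theorem}

So each non-zero orbit enters every cone of aperture greater than $\veps$ infinitely often, and every cone of smaller aperture only finitely often. A first consequence is that the threshold of \cite{Bay24} can be imposed on all vectors at once, with or without its endpoint.

\begin{corollary}\label{cor:threshold}
Let $\veps\in(0,1)$ and let $I$ be $(\veps,1)$ or $[\veps,1)$. There is an operator on $H$ such that, for all $x\neq0$ and all $\delta\in(0,1)$, the vector $x$ is $\delta$-hypercyclic if and only if $\delta\in I$.
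\end{corollary}

A second consequence concerns invariant sets. Four classes of them are considered in \cite{BCNR2}: closed subspaces, closed convex sets, weakly closed sets and closed sets. Chan and Sanders \cite{CS} showed that an operator may have a weakly dense orbit without being hypercyclic. To our knowledge, no operator was known to have non-trivial invariant sets of the fourth class and none of the third. Our operator separates these two classes in a very strong way.

\begin{corollary}\label{cor:weak}
There is an operator $T$ on $H$ such that, for every $x\neq0$,
\begin{itemize}
\item each vector of $H$ is the weak limit of a subsequence of $(T^nx)$;
\item the sets $\Orb(x)\cup\{0\}$ and $\KK\cdot\Orb(x)$ are norm closed.
\end{itemize}
In particular, the only non-empty weakly closed invariant sets of $T$ are $\{0\}$ and $H$, whereas $T$ is not even supercyclic.
\end{corollary}

The proof is self-contained, but its framework comes from the solution of the invariant subspace problem, in the form given in \cite{BCNR}. We take from there the tower of nilpotent matrices, the diagonal embedding of each space into several copies of itself, the polynomial tests, and the averaging argument which carries these tests to the limit. Lemma \ref{lem:return} is a coordinate-free variant of the row grids of \cite{BCNR}, and making a power of the operator imitate a polynomial is an idea of Read \cite{Read}.

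The new difficulty is the lower bound in \eqref{eq:main}. It concerns all powers of $T$, including those which are needed to make every vector cyclic. We give the copies unequal weights and let them act during disjoint intervals of time, somewhat as in Salas' hypercyclic shifts with a non-hypercyclic direct sum \cite{Sal}. At any time, copies of total weight at least $\veps^2$ are then almost orthogonal to the orbit.

\section{Proofs}

For operators $X$ and $Y$, we write $X\approx_\eta Y$ when $\|X-Y\|\leq\eta$. If $p$ is a polynomial, $|p|$ is the sum of the moduli of its coefficients. Direct sums are orthogonal.

\subsection{A lemma on nilpotent operators}

We first enlarge a nilpotent operator so that its low powers hardly change, while one high power reproduces a given polynomial. It is important that the constant $c$ below does not depend on $N$ and $\tau'$.

\begin{lemma}\label{lem:return}
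Let $t$ be a nilpotent operator on a finite dimensional Hilbert space $K\neq\{0\}$, let $q$ be a polynomial with $q(0)=0$, and let $\tau\in(0,1)$. There is $c>0$ with the following property. For all $N\geq1$ and $\tau'>0$, there are a finite dimensional Hilbert space $G$, a nilpotent operator $S$ on $K\oplus G$ and an integer $P$, with $N<P\leq\dim(K\oplus G)$, such that, if $J:K\to K\oplus G$ is the inclusion,
\begin{enumerate}[\rm(a)]
\item for $0\leq n\leq N$, $S^n\approx_\tau t^n\oplus Z_n$ with $\|Z_n\|\leq1+\tau$;
\item $S^P\approx_\tau q(t)\oplus Z$ with $\|Z\|\leq1$;
\item for $0\leq n\leq N$, $J^*S^n\approx_{\tau'}t^nJ^*$;
\item for $0\leq n\leq N$ and $\xi\in K\oplus G$, $\|S^n\xi\|\geq c\|J^*\xi\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d=\dim K$ and $B=q(t)$, so that $t^d=B^d=0$. We put
$$\gamma=\frac\tau4,\qquad M=\sum_{0\leq r,i<d}\|B^rt^i\|,\qquad c=\frac\gamma M.$$
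Given $N$ and $\tau'$, we choose $\rho>1$ with $\rho^N\leq1+\tau$, and then any integer $P\geq N+d$ such that
\begin{equation}\label{eq:P}
\gamma^{-1}M\rho^{N-P}\leq\min(\tau',\tau/2).
\end{equation}
For $s=rP+i$, with $r\geq0$ and $0\leq i<P$, let $A_s=B^rt^i$ and $w_s=\rho^i$. Then $A_s=0$ unless $r<d$ and $i<d$, and $\sum_s\|A_s\|=M$. Let $F$ be the space of sequences $f=(f_0,\dots,f_{dP-1})$ of vectors of $K$, with $\|f\|^2=\sum_sw_s^2\|f_s\|^2$. We define $D:F\to F$ and $\pi:F\to K$ by
$$Df=(0,f_0,\dots,f_{dP-2}),\qquad \pi f=\sum_sA_sf_s.$$
The operator $D$ is nilpotent, $\|D^n\|\leq\rho^n$, and $\|D^P\|\leq1$. Since $A_s=0$ for $s\geq dP$, we have $\pi D^nf=\sum_sA_{s+n}f_s$.

Let $n\leq N$ and $s=rP+i$. If $i<P-n$, then $A_{s+n}=t^nA_s$. Otherwise $A_s=0$ and $w_s\geq\rho^{P-N}$. Moreover $A_{s+P}=BA_s$ for all $s$. Hence
\begin{equation}\label{eq:intertwine}
\|\pi D^n-t^n\pi\|\leq M\rho^{N-P}\quad(0\leq n\leq N),\qquad \pi D^P=B\pi.
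\end{equation}

Let $G=\ker\pi$ and let $\pr_G$ be the orthogonal projection onto $G$. Since $\pi(v,0,\dots,0)=v$, the restriction of $\pi$ to $G^\perp$ has an inverse $\pi^\dagger:K\to G^\perp$ of norm at most $1$. Therefore
$$\Psi:K\oplus G\to F,\qquad \Psi(v,g)=\gamma\pi^\dagger v+g$$
is a bijective contraction, with $\Psi^{-1}f=(\gamma^{-1}\pi f,\pr_Gf)$. In particular $\dim(K\oplus G)=d^2P\geq P$. We set $S=\Psi^{-1}D\Psi$. If $\pi D^n=Y\pi+R$ and $\xi=(v,g)$, then
$$S^n\xi=\big(Yv+\gamma^{-1}R\Psi\xi,\ \pr_GD^ng+\gamma\pr_GD^n\pi^\dagger v\big).$$
Thus $J^*S^n$ is within $\gamma^{-1}\|R\|$ of $YJ^*$, and $S^n$ is within $\gamma^{-1}\|R\|+\gamma\|D^n\|$ of $Y\oplus(\pr_GD^n|_G)$. By \eqref{eq:P} and \eqref{eq:intertwine}, this gives (a), (b) and (c).

Finally, let $n\leq N$ and $f=\Psi\xi$. If $A_s\neq0$, then $s+n<dP$, so $f_s$ is one of the coordinates of $D^nf$. Hence $\|f_s\|\leq\|D^nf\|\leq\|S^n\xi\|$. It follows that $\gamma\|J^*\xi\|=\|\pi f\|\leq M\|S^n\xi\|$, which is (d).
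\end{proof}

\subsection{The construction of a sequence of nilpotent operators}

We fix a decreasing sequence $(\veps_k)_{k\geq0}$ in $(\veps,1)$ with limit $\veps$, and an integer $m\geq1$ such that $\veps_0^2/m\leq1-\veps_0^2$. We put
$$a_{k,0}=\sqrt{1-\veps_k^2},\qquad a_{k,1}=\dots=a_{k,m}=\frac{\veps_k}{\sqrt m},\qquad\theta=\frac{\veps}{2\sqrt m}<\frac12.$$
Then, for $0\leq j\leq m$,
\begin{equation}\label{eq:weights}
\sum_{i=0}^ma_{k,i}^2=1,\qquad a_{k,j}\geq2\theta,\qquad 1-a_{k,j}^2\geq\veps_k^2.
\end{equation}
We also fix a sequence $(q_k)_{k\geq0}$ which lists, each infinitely often, the polynomials vanishing at $0$ whose coefficients have rational real and imaginary parts.

We shall construct finite dimensional Hilbert spaces $K_k$, nilpotent operators $T_k$ on $K_k$, and isometries $J_{k,0},\dots,J_{k,m}:K_k\to K_{k+1}$ with mutually orthogonal ranges. We identify $K_k$ with a subspace of $K_{k+1}$ through the isometry $\sum_ja_{k,j}J_{k,j}$. Thus
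\begin{equation}\label{eq:diagonal}
J_{k,j}^*u=a_{k,j}u\qquad(u\in K_k).
\end{equation}
Let $\mathcal S_{k+1}$ be the compact set of vectors of $K_{k+1}$ at distance at most $\theta$ from the unit sphere of $K_k$. By \eqref{eq:weights} and \eqref{eq:diagonal},
\begin{equation}\label{eq:good}
\|J_{k,j}^*v\|\geq\theta\qquad(v\in\mathcal S_{k+1},\ 0\leq j\leq m).
\end{equation}
For operators $Y_0,\dots,Y_m$ on $K_k$, the notation $X\approx_\eta[Y_0,\dots,Y_m;C]$ means that $X$ is within $\eta$ of an operator
$$\Big(\sum_{j=0}^mJ_{k,j}Y_jJ_{k,j}^*\Big)\oplus Z,$$
where $Z$ acts on the orthogonal complement of $\bigoplus_jJ_{k,j}K_k$ in $K_{k+1}$ and $\|Z\|\leq C$.

Besides $K_k$ and $T_k$, the data available at the beginning of step $k$ are:
\begin{itemize}
\item a finite set $\mathcal P_k$ of polynomials, called tests, such that $0\in\mathcal P_k$ and every $p\in\mathcal P_k$ satisfies $p(0)=0$, $|p|\leq1$ and $\|p(T_k)\|\leq1+\sum_{l<k}\eta_l$;
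\item an integer $\nu_k$, with $1\leq\nu_k\leq\dim K_k$, and an orthogonal projection $Q_k$ of $K_k$ such that $Q_kT_k^{\nu_k}=0$ and $\|Q_ku\|\geq\veps_k\|u\|$ for $u\in K_{k-1}$;
\item if $k\geq1$, two positive numbers $\mu_k$ and $c_k$, and the tolerances $\eta_0,\dots,\eta_{k-1}$ of the previous steps.
\end{itemize}
We start from $K_{-1}=K_0=\KK$, $T_0=0$, $\mathcal P_0=\{0\}$, $\nu_0=1$ and $Q_0=\mathrm{Id}$. At step $k$, we first choose $\eta_k>0$ such that
\begin{equation}\label{eq:eta}
\eta_k\leq\min\Big(\frac\kappa3,\frac{\veps_k-\veps}{17}\Big)\quad\text{and, if }k\geq1,\quad
\eta_k\leq\min\Big(\frac{\eta_{k-1}}2,\frac{\mu_k}8,\frac{\eta_{k-1}c_k}{16}\Big).
\end{equation}
In particular $\eta_k<1/17$ and $\sum_{l\geq k}\eta_l\leq2\eta_k$. We also choose an integer $N_k\geq\dim K_k$ which bounds the degrees of $q_k$ and of the tests in $\mathcal P_k$. We then produce the data of index $k+1$, and an integer $n_k$ with $N_k<n_k\leq\nu_{k+1}$, so that the following properties hold.
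\begin{enumerate}[(i)]
\item For $0\leq n\leq N_k$, $T_{k+1}^n\approx_{\eta_k}[T_k^n,\dots,T_k^n;1+\eta_k]$.
\item $T_{k+1}^{n_k}\approx_{\eta_k}[q_k(T_k),0,\dots,0;2+2|q_k|]$.
\item For all $p_0,\dots,p_m\in\mathcal P_k$, there is $g\in\mathcal P_{k+1}$ such that
$$g(T_{k+1})\approx_{\eta_k}\sum_{j=0}^mJ_{k,j}p_j(T_k)J_{k,j}^*.$$
\item For all $v,w\in\mathcal S_{k+1}$, there is $p\in\mathcal P_{k+1}$ with $\re\langle p(T_{k+1})v,w\rangle\geq\mu_{k+1}$.
\item If $\nu_k\leq n<\nu_{k+1}$, then $\|T_{k+1}^nv\|\geq c_{k+1}$ for all $v\in\mathcal S_{k+1}$, and there is an orthogonal projection $\Pi_n$ of $K_{k+1}$ such that
$$\|\Pi_nT_{k+1}^n\|\leq\eta_kc_{k+1}\qquad\text{and}\qquad\|\Pi_nu\|\geq\veps_k\|u\|\quad(u\in K_{k-1}).$$
\end{enumerate}
Note that $\nu_k\leq N_k<n_k\leq\nu_{k+1}$, so the three sequences $(\nu_k)$, $(N_k)$ and $(n_k)$ increase to infinity.

To carry out step $k$, we abbreviate $K_k$, $T_k$, $q_k$, $N_k$, $\eta_k$ and $J_{k,j}$ to $K$, $t$, $q$, $N$, $\eta$ and $J_j$. Thus $t^N=0$.

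\medskip\noindent\emph{The summands.}
Let $C=4+\max_{n\geq0}\|t^n\|$. We choose $\lambda\geq m+1$ and $\tau\in(0,1)$ such that
\begin{equation}\label{eq:lambda}
(m+1)\Big(\frac{4C}\lambda+2\tau\|t\|\Big)<\eta\qquad\text{and}\qquad(2+|q|)\tau<\eta.
\end{equation}
Let $c$ be the constant of Lemma \ref{lem:return} for $t$, the polynomial $\lambda z$ and $\tau$. We put $c_{k+1}=c\theta/2$ and $\tau'=\eta c_{k+1}/3$. All the following applications of the lemma use these values of $\tau$ and $\tau'$.

Applied to $t$, $\lambda z$ and the integer $L_0=N$, the lemma gives an operator $S'$ and an integer $P_0$. Applied next to $S'$, $q$ and the integer $P_0$, it gives an operator $S_0$ on a space $E_0$ containing $K$, and an integer which we call $n_k$. For $j=1,\dots,m$ in turn, we put
$$L_j=\dim(E_0\oplus\dots\oplus E_{j-1})$$
and we apply the lemma to $t$, $\lambda z$ and $L_j$. This gives an operator $S_j$ on a space $E_j$ containing $K$, and an integer $P_j$. We have
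$$L_0<P_0<n_k\leq L_1<P_1\leq L_2<\dots\leq L_m<P_m.$$
We define
$$K_{k+1}=E_0\oplus\dots\oplus E_m,\qquad S=S_0\oplus\dots\oplus S_m,\qquad\nu_{k+1}=L_m,$$
and we let $J_j$ be the inclusion of $K$ into $E_j$. The summands act at different times. Indeed, $S_j^n=0$ for $j<m$ and $n\geq L_{j+1}$, since $S_j$ is nilpotent and $\dim E_j\leq L_{j+1}$. On the other hand, (a) and (c) give
\begin{equation}\label{eq:silent}
S_j^n\approx_\tau0\oplus Z\ \text{ with }\|Z\|\leq2,\qquad\|J_j^*S^n\|\leq\tau'\qquad(j\geq1,\ N\leq n\leq L_j).
\end{equation}

\medskip\noindent\emph{The powers of $S$.}
We check (i), (ii), (iii) and (v) with $S$ in place of $T_{k+1}$, each time with some room to spare. For $0\leq n\leq N$, properties (a) and (c), used twice on $E_0$, give
\begin{equation}\label{eq:low}
S^n\approx_{2\tau}[t^n,\dots,t^n;1+\tau],\qquad J_j^*S^n\approx_{2\tau'}t^nJ_j^*\quad(0\leq j\leq m).
\end{equation}
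Since $2\tau<\eta$, this gives (i). It also shows that $\|S^n\|\leq C$ for $n\leq N$.

By (b), $S_0^{n_k}\approx_\tau q(S')\oplus Z$ with $\|Z\|\leq1$. By (a), $q(S')\approx_{\tau|q|}q(t)\oplus Z'$ with $\|Z'\|\leq2|q|$. The other summands obey \eqref{eq:silent} at time $n_k$. Hence (ii) holds with an error at most $(1+|q|)\tau<\eta$.

At time $P_j$, the summands of index less than $j$ vanish, and those of index greater than $j$ obey \eqref{eq:silent}. Using (b) for $S_j$ (for $j=0$, (b) for $S'$ and (a) for $S_0$), we get
$$S^{P_j}\approx_{2\tau}[0,\dots,0,\lambda t,0,\dots,0;2],$$
with $\lambda t$ in position $j$. Therefore $\lambda^{-1}S^{P_j}\approx_{4/\lambda}J_jtJ_j^*$. Given $p_0,\dots,p_m\in\mathcal P_k$, we write $p_j(z)=z\tilde p_j(z)$ and we define
\begin{equation}\label{eq:g}
g(z)=\frac1\lambda\sum_{j=0}^mz^{P_j}\tilde p_j(z).
\end{equation}
Then $g(0)=0$ and $|g|\leq1$. By \eqref{eq:low}, $\|\tilde p_j(S)\|\leq C$ and $\tilde p_j(S)J_j\approx_{2\tau}J_j\tilde p_j(t)$. So
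$$\lambda^{-1}\tilde p_j(S)S^{P_j}\approx_{4C/\lambda}\tilde p_j(S)J_jtJ_j^*\approx_{2\tau\|t\|}J_jp_j(t)J_j^*.$$
Summing over $j$ and using \eqref{eq:lambda}, we obtain the estimate of (iii) with an error less than $\eta$.

Now let $\nu_k\leq n<\nu_{k+1}=L_m$. Property (d) for $S_m$ and \eqref{eq:good} show that $\|S^nv\|\geq c\theta=2c_{k+1}$ for $v\in\mathcal S_{k+1}$. To define $\Pi_n$, we distinguish two cases.
\begin{itemize}
\item If $n\leq N$, we set $\Pi_n=\sum_jJ_jQ_kJ_j^*$. Since $Q_kt^n=0$, \eqref{eq:low} gives $\|Q_kJ_j^*S^n\|\leq2\tau'$ for all $j$. For $u\in K_{k-1}$ we have $\|\Pi_nu\|=\|Q_ku\|\geq\veps_k\|u\|$.
\item If $L_j<n\leq L_{j+1}$ with $0\leq j<m$, we set $\Pi_n=\sum_{i\neq j}J_iJ_i^*$. Here $J_i^*S^n=0$ for $i<j$, and $\|J_i^*S^n\|\leq\tau'$ for $i>j$ by \eqref{eq:silent}. For $u\in K_k$ we have $\|\Pi_nu\|^2=(1-a_{k,j}^2)\|u\|^2\geq\veps_k^2\|u\|^2$.
\end{itemize}
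Both $\Pi_n$ and $S$ are block diagonal with respect to $E_0\oplus\dots\oplus E_m$. So in either case $\|\Pi_nS^n\|\leq2\tau'<\eta c_{k+1}$.

\medskip\noindent\emph{Linking the summands.}
Each $S_j$ is strictly lower triangular in some orthonormal basis of $E_j$. Writing these bases one after the other, in the order $j=0,\dots,m$, we get an orthonormal basis $(e_i)_{1\leq i\leq\dim K_{k+1}}$ in which $S$ is strictly lower triangular. Let $U$ send each $e_i$ to $e_{i+1}$ and the last basis vector to $0$. We set
$$T_{k+1}=S+\sigma U,$$
where $\sigma>0$ is so small that the estimates of (i), (ii), (iii) and (v) hold for $T_{k+1}$. This is possible because they involve finitely many polynomials and have been obtained with strict inequalities, uniformly on the bounded set $\mathcal S_{k+1}$. We also require that no entry of the first subdiagonal of $T_{k+1}$ is zero, which excludes finitely many values of $\sigma$.

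Let $Q_{k+1}$ be the orthogonal projection onto $E_0\oplus\dots\oplus E_{m-1}$, which is spanned by $e_1,\dots,e_{\nu_{k+1}}$. By triangularity, $T_{k+1}$ is nilpotent and $Q_{k+1}T_{k+1}^{\nu_{k+1}}=0$. By \eqref{eq:weights}, $\|Q_{k+1}u\|\geq\veps_k\|u\|\geq\veps_{k+1}\|u\|$ for $u\in K_k$.

It remains to obtain (iv). Let $v,w\in\mathcal S_{k+1}$ and let $i$ be the index of the first non-zero coordinate of $v$. By \eqref{eq:good}, $e_i\in E_0$. Since the subdiagonal entries are non-zero, the vectors $T_{k+1}^nv$, $n\geq1$, span the same subspace as the vectors $e_l$, $l>i$. This subspace contains $E_m$. So there is a polynomial $p$ with $p(0)=0$ and $p(T_{k+1})v=J_mJ_m^*w$, whence
$$\langle p(T_{k+1})v,w\rangle=\|J_m^*w\|^2>0.$$
After multiplying $p$ by a small positive number, we have $|p|\leq1$ and $\|p(T_{k+1})\|\leq1$. The inequality $\re\langle p(T_{k+1})v,w\rangle>0$ persists near $(v,w)$. By compactness of $\mathcal S_{k+1}\times\mathcal S_{k+1}$, finitely many such polynomials satisfy (iv) for some $\mu_{k+1}>0$. We let $\mathcal P_{k+1}$ consist of these polynomials and of all the polynomials \eqref{eq:g}. It contains $0$, and the required bound on $\|g(T_{k+1})\|$ follows from (iii). This completes step $k$.

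\subsection{The operator}

Let $H_0=\bigcup_kK_k$. Its completion is separable and infinite dimensional, and we identify it with $H$. Let $R_k$ be the orthogonal projection of $H$ onto $K_k$.

Let $p$ be a polynomial of degree at most $N_k$ and let $l\geq k$. By (i),
$$p(T_{l+1})\approx_{\eta_l|p|}[p(T_l),\dots,p(T_l);(1+\eta_l)|p|].$$
An operator of the form indicated on the right agrees with $p(T_l)$ on $K_l$, and its adjoint agrees with $p(T_l)^*$ on $K_l$. Hence, for $u\in K_k$, both $p(T_{l+1})u-p(T_l)u$ and $p(T_{l+1})^*u-p(T_l)^*u$ have norm at most $\eta_l|p|\,\|u\|$. By induction on $l$, we also get
$$\|p(T_l)\|\leq\max\big(\|p(T_k)\|,(1+\eta_k)|p|\big)+2\eta_k|p|.$$
Taking $p(z)=z$, we see that $\|T_l\|\leq1+3\eta_0\leq1+\kappa$, and that the sequences $(T_lR_l)$ and $(T_l^*R_l)$ converge strongly. We define $T$ as the limit of $(T_lR_l)$. Then $\|T\|\leq1+\kappa$, and for every polynomial $p$, the operators $p(T_l)R_l$ and their adjoints converge strongly to $p(T)$ and $p(T)^*$. Consequently, if $\deg p\leq N_k$ and $u\in K_k$,
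\begin{gather}
\|p(T)\|\leq\|p(T_k)\|+2|p|,\label{eq:norm}\\
\max\big(\|p(T)u-p(T_k)u\|,\ \|p(T)^*u-p(T_k)^*u\|\big)\leq2\eta_k|p|\,\|u\|.\label{eq:approx}
\end{gather}

The constants $\mu_k$ and $c_k$ may be far smaller than the distance from a given vector to $K_k$, so \eqref{eq:approx} is not enough to transfer the lower bounds of (iv) and (v) to $T$. This is the role of the averaging argument, which we state in a form suited to both bounds.

\begin{lemma}\label{lem:average}
Let $k\geq1$, $\mu>0$, and let $\Phi_l:K_l\times K_l\to[0,\infty)$, $l\geq k$, be functions such that
\begin{equation}\label{eq:sub}
\Phi_{l+1}(v,w)\geq\sum_{j=0}^m\Phi_l(J_{l,j}^*v,J_{l,j}^*w)-\eta_l\|v\|\,\|w\|\qquad(v,w\in K_{l+1}).
\end{equation}
Assume that $\Phi_k(\alpha v,\alpha w)=\alpha^2\Phi_k(v,w)$ for $\alpha>0$, and that $\Phi_k\geq\mu$ on $\mathcal S_k\times\mathcal S_k$. If $x,y\in H$ are unit vectors at distance at most $\theta/2$ from the unit sphere of $K_{k-1}$, then
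$$\Phi_l(R_lx,R_ly)\geq\frac\mu2-2\eta_k\qquad(l\geq k).$$
\end{lemma}

\begin{proof}
For $\omega=(j_k,\dots,j_{l-1})\in\{0,\dots,m\}^{l-k}$, we put
$$J_\omega=J_{l-1,j_{l-1}}\cdots J_{k,j_k},\qquad a_\omega=a_{l-1,j_{l-1}}\cdots a_{k,j_k}.$$
The maps $J_\omega:K_k\to K_l$ are isometries with mutually orthogonal ranges. Moreover $\sum_\omega a_\omega^2=1$, and $J_\omega^*u=a_\omega u$ for $u\in K_k$. Let $v_\omega=a_\omega^{-1}J_\omega^*R_lx$ and $w_\omega=a_\omega^{-1}J_\omega^*R_ly$. Iterating \eqref{eq:sub}, and using $\sum_j\|J_{i,j}^*v\|\,\|J_{i,j}^*w\|\leq\|v\|\,\|w\|$ at each level $i$, we get
$$\Phi_l(R_lx,R_ly)\geq\sum_\omega a_\omega^2\,\Phi_k(v_\omega,w_\omega)-2\eta_k.$$
Let $u\in K_{k-1}$ be a unit vector with $\|x-u\|\leq\theta/2$. Then
$$\sum_\omega a_\omega^2\|v_\omega-u\|^2=\sum_\omega\|J_\omega^*R_l(x-u)\|^2\leq\frac{\theta^2}4.$$
So the indices $\omega$ with $v_\omega\notin\mathcal S_k$ have total weight $\sum a_\omega^2$ at most $1/4$. The same is true of those with $w_\omega\notin\mathcal S_k$. The remaining indices have total weight at least $1/2$ and satisfy $\Phi_k(v_\omega,w_\omega)\geq\mu$. Since $\Phi_k$ is non-negative, the result follows.
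\end{proof}

\subsection{Every non-zero vector is cyclic for $T$}\label{sec:cyclic}

We claim that $\{p(T)x:\ p(0)=0\}$ is dense in $H$ for every $x\neq0$. It suffices to show that, for all unit vectors $x$ and $y$, there is a polynomial $p$ with $p(0)=0$ and $\langle p(T)x,y\rangle\neq0$.

We choose $k\geq1$ such that $x$ and $y$ are at distance at most $\theta/2$ from the unit sphere of $K_{k-1}$, and we set
$$\Phi_l(v,w)=\max_{p\in\mathcal P_l}\re\langle p(T_l)v,w\rangle.$$
These functions are non-negative because $0\in\mathcal P_l$. They satisfy \eqref{eq:sub} by (iii), since the tests $p_0,\dots,p_m$ can be chosen independently of one another. By (iv), $\Phi_k\geq\mu_k$ on $\mathcal S_k\times\mathcal S_k$. Lemma \ref{lem:average} and \eqref{eq:eta} therefore provide, for each $l\geq k$, a test $p_l\in\mathcal P_l$ with
$$\re\langle p_l(T_l)R_lx,R_ly\rangle\geq\mu_k/4.$$
Now $\|p_l(T)\|\leq4$ by \eqref{eq:norm}, so \eqref{eq:approx} gives
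$$\big|\langle p_l(T)x,y\rangle-\langle p_l(T_l)R_lx,R_ly\rangle\big|\leq4\|x-R_lx\|+4\|y-R_ly\|+2\eta_l.$$
The right-hand side tends to $0$. Hence $\langle p_l(T)x,y\rangle\neq0$ for large $l$.

\subsection{The orbits of $T$ eventually avoid the cones of aperture less than $\veps$}

Let $x$ be a unit vector and let $y\in H_0\setminus\{0\}$. For all large $k$, the vector $y$ belongs to $K_{k-1}$ and $x$ is at distance at most $\theta/2$ from the unit sphere of $K_k$. We fix such an integer $k$, and $n$ with $\nu_k\leq n<\nu_{k+1}$.

We first bound $\|T^nx\|$ from below. For $l\geq k+1$, let $\Phi_l(v,w)=\|T_l^nv\|\,\|w\|$. Since $n\leq N_l$, property (i) gives
$$\|T_{l+1}^nv\|\geq\Big(\sum_{j=0}^m\|T_l^nJ_{l,j}^*v\|^2\Big)^{1/2}-\eta_l\|v\|,$$
and \eqref{eq:sub} follows from the Cauchy--Schwarz inequality. By (v), $\Phi_{k+1}\geq c_{k+1}/2$ on $\mathcal S_{k+1}\times\mathcal S_{k+1}$. We apply Lemma \ref{lem:average} at level $k+1$ to the pair $(x,x)$ and let $l$ tend to infinity. In view of \eqref{eq:eta}, this yields
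$$\|T^nx\|\geq\frac{c_{k+1}}4-2\eta_{k+1}\geq\frac{c_{k+1}}8.$$

Next we regard $\Pi_n$ as an orthogonal projection of $H$ with range in $K_{k+1}$. By \eqref{eq:approx}, (v) and \eqref{eq:eta},
$$\|\Pi_nT^n\|=\|(T^n)^*\Pi_n\|\leq\eta_kc_{k+1}+2\eta_{k+1}\leq2\eta_kc_{k+1}.$$
Therefore $\|\Pi_nT^nx\|\leq16\eta_k\|T^nx\|$. Let $y'$ be the orthogonal projection of $y$ onto the line $\KK T^nx$. Then $\|\Pi_ny'\|\leq16\eta_k\|y'\|\leq16\eta_k\|y\|$, so that
$$\dist(y,\KK T^nx)\geq\|\Pi_n(y-y')\|\geq(\veps_k-16\eta_k)\|y\|>\veps\|y\|.$$
Every large $n$ lies in one of the intervals $[\nu_k,\nu_{k+1})$ under consideration. This proves the last assertion of Theorem \ref{thm:main}. Since $H_0$ is dense and the functions $\dist(\,\cdot\,,\KK T^nx)$ are $1$-Lipschitz, we deduce that
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}\dist(y,\KK T^nx)\geq\veps\|y\|\qquad(x\neq0,\ y\in H).
\end{equation}

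\subsection{The non-zero orbits of $T$ approach every $y$ within $\veps\|y\|$}

Let $\Lambda_k$ be the orthogonal projection of $H$ onto $J_{k,0}K_k$. For $u\in K_k$ we have $\Lambda_ku=a_{k,0}J_{k,0}u$, whence $\|u-\Lambda_ku\|=\veps_k\|u\|$. By density,
\begin{equation}\label{eq:Lambda}
\lim_{k\to\infty}\|y-\Lambda_ky\|=\veps\|y\|\qquad(y\in H).
\end{equation}

We fix a polynomial $q$ in the list $(q_k)$, and we let $k$ tend to infinity through the integers for which $q_k=q$. Recall that $n_k\leq N_{k+1}$. By (ii) and \eqref{eq:norm}, the operators $T^{n_k}$ are uniformly bounded. If $u\in H_0$ and $k$ is large, (ii) and \eqref{eq:approx} give
$$\|T^{n_k}u-\Lambda_kq(T_k)u\|\leq(\eta_k+2\eta_{k+1})\|u\|.$$
Since $q(T_k)u\to q(T)u$, it follows that $T^{n_k}-\Lambda_kq(T)$ tends to $0$ pointwise on $H_0$, hence on $H$. Together with \eqref{eq:Lambda}, this shows that for all $x,y\in H$,
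$$\liminf_{n\to\infty}\|T^nx-y\|\leq\|q(T)x-y\|+\veps\|y\|.$$
If $x\neq0$, the first term on the right can be made arbitrarily small by Section \ref{sec:cyclic}. Thus $\liminf_n\|T^nx-y\|\leq\veps\|y\|$. As $\dist(y,\KK T^nx)\leq\|T^nx-y\|$, this inequality and \eqref{eq:lower} give \eqref{eq:main}. The proof of Theorem \ref{thm:main} is complete.\qed

\subsection{Weak limits and exact thresholds}

Both corollaries follow from the statement of Theorem \ref{thm:main} and from the next observation.

\begin{lemma}\label{lem:weak}
Let $T$ satisfy \eqref{eq:main}, let $x\neq0$ and $y\in H$. There is an increasing sequence of integers $(s_i)$ such that $\|T^{s_i}x-y\|\to\veps\|y\|$ and $T^{s_i}x\to(1-\veps^2)y$ weakly.
\end{lemma}

\begin{proof}
We take a sequence with the first property. After extraction, $(T^{s_i}x)$ converges weakly to some $w$. For $h\in H$, \eqref{eq:main} applied to $y+h$ gives
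$$\veps^2\|y+h\|^2\leq\lim_i\|T^{s_i}x-y-h\|^2=\veps^2\|y\|^2+2\re\langle y-w,h\rangle+\|h\|^2.$$
Hence $2\re\langle(1-\veps^2)y-w,h\rangle+(1-\veps^2)\|h\|^2\geq0$ for all $h$, which forces $w=(1-\veps^2)y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:weak}]
Let $T$ be given by Theorem \ref{thm:main}. The first assertion follows from Lemma \ref{lem:weak}. By \eqref{eq:main}, each $y\neq0$ has a neighbourhood which meets only finitely many of the lines $\KK T^nx$. This gives the second assertion. Finally, a countable union of lines is a proper subset of $H$, so the closed set $\KK\cdot\Orb(x)$ is not dense.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
Let $T$ be given by Theorem \ref{thm:main} and let $x\neq0$. By \eqref{eq:main}, $x$ is $\delta$-hypercyclic for all $\delta\in(\veps,1)$. Let $y\in H_0\setminus\{0\}$. There is $N$ such that $\|T^nx-\alpha y\|>\veps\|\alpha y\|$ for all $n\geq N$ and all $\alpha>0$. If $\alpha$ is large, the same inequality holds for $n<N$, because $\veps<1$. So $x$ is not $\veps$-hypercyclic, which settles the case $I=(\veps,1)$.

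For $I=[\veps,1)$, we keep $T$ and change the norm. Let $V$ be an injective compact operator on $H$, and let $\|y\|_V^2=\|y\|^2+\|Vy\|^2$. This is an equivalent Hilbert norm, so $(H,\|\cdot\|_V)$ is isometric to $H$. Let $x,y\neq0$ and let $(s_i)$ be given by Lemma \ref{lem:weak}. Since $V$ is compact, $V(T^{s_i}x-y)\to-\veps^2Vy$ in norm. Therefore
$$\lim_i\|T^{s_i}x-y\|_V^2=\veps^2\|y\|^2+\veps^4\|Vy\|^2<\veps^2\|y\|_V^2,$$
and $x$ is $\veps$-hypercyclic for the new norm.

Now let $\delta<\veps$. As $V$ is not bounded below, some $y\neq0$ satisfies $\delta\|y\|_V<\veps\|y\|$. By \eqref{eq:main}, there is $N$ such that, for all $n\geq N$ and all $\alpha>0$,
$$\|T^nx-\alpha y\|_V\geq\alpha\dist(y,\KK T^nx)>\delta\|\alpha y\|_V.$$
Taking $\alpha$ large as before, we conclude that $x$ is not $\delta$-hypercyclic for the new norm.
\end{proof}

\subsection{Concluding remarks and questions}

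Theorem \ref{thm:main} completes the list of the possible isotropic behaviours of orbits. Suppose that an operator $T$ and a function $\varphi:[0,\infty)\to[0,\infty)$ satisfy $\liminf_n\|T^nx-y\|=\varphi(\|y\|)$ for all $x\neq0$ and all $y$. Multiplying $x$ and $y$ by the same positive number shows that $\varphi(s)=\veps s$ for some $\veps\geq0$, and the triangle inequality gives $\veps\leq1$. The value $\veps=1$ is attained by $T=0$. On the complex Hilbert space, the value $\veps=0$ is attained by the operator of \cite{BCNR}. Our theorem supplies all the other values.

In Lemma \ref{lem:return}, every sufficiently large integer $P$ is admissible. We may therefore require that $k!$ divides $n_k$. The proof above then shows that all the powers $T^p$, $p\geq1$, satisfy \eqref{eq:main} as well.

By Lemma \ref{lem:weak}, the exact formula \eqref{eq:main} forces the non-zero orbits to be weakly dense. We do not know whether the upper estimate alone has the same effect.

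\begin{question}
Let $\veps\in(0,1)$ and let $T$ be an operator on $H$ for which every non-zero vector is $\veps$-hypercyclic. Can $T$ have a non-trivial weakly closed invariant set?
\end{question}

\end{document}
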